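# Completeness of the anti-self-dual Yang-Mills reduction to the matrix AKNS and DNLS hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Maruno and Zhang derived the matrix Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy and several derivative nonlinear Schrödinger (DNLS) hierarchies from one constraint on the anti-self-dual Yang-Mills (ASDYM) hierarchy. We prove a converse for all block sizes. Every finite system of nonlocal variables of the matrix AKNS hierarchy that is regular at the zero solution comes from the ASDYM wave function, whatever its differential order. The governing Lie algebra is determined exactly, including its solvable part. We also realize four one-parameter families of matrix DNLS hierarchies through the ASDYM matrices $J$ and $K$, and prove that homogeneous covariant gauge transformations produce no others.

**Keywords:** anti-self-dual Yang-Mills equation; reduction; zero-curvature representation; Miura transformation; gauge transformation

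## 1 Introduction

The anti-self-dual Yang-Mills (ASDYM) equation links gauge theory with soliton theory. Ward suggested that many integrable systems, perhaps all, are among its reductions [1]. This has been confirmed for a long list of equations and hierarchies [2, 3].

Recently Li, Maruno and Zhang [4] showed that a single constraint gives the matrix AKNS hierarchy, the matrix Gerdjikov-Ivanov (GI) hierarchy and a vector generalized DNLS hierarchy. The last contains hierarchies of Chen-Lee-Liu (CLL) and Kaup-Newell (KN) type. The fields and the transformations between them are read off from the matrices $J$ and $K$, as are special solutions of the KP and modified KP hierarchies. Later work added a Sato-theoretic description and lattice systems [5], and $(2+1)$-dimensional DNLS and Heisenberg systems with matrix extensions [6]. The construction of modified systems from eigenfunctions was developed earlier by Tsuchida [7]. These works construct particular transformations. They leave open whether there are others that the ASDYM variables cannot express.

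Such questions belong to the theory of prolongation algebras and coverings [8, 9, 10]. For the scalar NLS system, the prolongation algebra of lowest order was computed in [11]. Igonin and Manno [12] described its higher-order analogues up to iterated central extensions. For matrix DNLS systems, Olver and Sokolov [13] classified the noncommutative polynomial systems of a fixed weight that have a fourth-order symmetry. Tsuchida and Wadati [14] related the S-integrable ones by gauge transformations. They also explained, through an example, why Kundu's continuous parameter [15] does not survive in that setting.

In this paper we show that the reduction of [4] is complete. We classify the zero-curvature representations of the matrix AKNS hierarchy in an arbitrary Lie algebra, with no bound on their order (Theorem 1). It follows that Miura and gauge transformations with finitely many auxiliary functions are realized by ASDYM variables (Theorem 2). We then extend the generalized DNLS reduction to all block sizes (Theorem 3) and classify the gauge transformations behind it (Theorem 4). Throughout, the transformations keep the independent variables, apply to all positive flows, and are regular at the zero solution. The Miura and gauge transformations between the hierarchies of [4] have these properties.

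Section 2 recalls the reduced hierarchy and fixes definitions. Section 3 contains the completeness theorems, Section 4 treats the DNLS hierarchies, and Section 5 gives concluding remarks. The longer proofs are in two appendices.

## 2 Preliminary: the reduced ASDYM hierarchy and its coverings

### 2.1 The matrix AKNS hierarchy

Let $M=m_1+m_2$, $\partial_n=\partial/\partial t_n$ and $x=t_1$. The ASDYM hierarchy and the constraint of [4] are

$$
A_{n+1}=-(\partial_{n+1}J)J^{-1}=\partial_nK,\qquad \partial_0K=[K,E],\qquad E=\tfrac1M\,\mathrm{Diag}(m_2I_{m_1},-m_1I_{m_2}).\tag{2.1}
$$

The constraint fixes the dependence on $t_0$, which we suppress. Partition all matrices into blocks and put $(R,Q)=(K_{21},-K_{12})$ and $\Gamma=-E$. Then $\mathfrak g=\mathfrak{sl}(M,\mathbb C)$ splits into the eigenspaces $\mathfrak g_+,\mathfrak g_0,\mathfrak g_-$ of $\operatorname{ad}\Gamma$, with eigenvalues $1,0,-1$. These are the lower-left, diagonal and upper-right blocks. Set

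$$
u=-\begin{pmatrix}0&0\\R&0\end{pmatrix}\in\mathfrak g_+,\qquad v=-\begin{pmatrix}0&Q\\0&0\end{pmatrix}\in\mathfrak g_- .
$$

The reduced linear system is

$$
\partial_n\Psi=L_n\Psi,\qquad L_n=\lambda^n\Gamma-\sum_{i=0}^{n-1}\lambda^iA_{n-i},\qquad n\ge1,\tag{2.2}
$$

where

$$
L_1=\lambda\Gamma+u+v,\qquad L_2=\lambda L_1+u_x-v_x-[u,v].
$$

Its compatibility conditions form the matrix AKNS hierarchy. The first nonlinear member is

$$
\partial_2u=u_{xx}-[[u,v],u],\qquad \partial_2v=-v_{xx}-[[u,v],v].\tag{2.3}
$$

### 2.2 The ASDYM variables

Let $\mathcal A$ be the ring of polynomials in the jets of $(u,v)$, that is, in their entries and the $x$-derivatives of these. A superscript $(d)$ denotes the part of degree $d$.

We recall the standard formal diagonalization [16, 17]. It amounts to taking zero integration constants in the recursion of [4]. There is a unique series

$$
S=\exp\sum_{j\ge1}S_j\lambda^{-j},\qquad S_j\in(\mathfrak g_+\oplus\mathfrak g_-)\otimes\mathcal A,
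$$

for which $S^{-1}L_1S-S^{-1}S_x$ is block diagonal. One has $L_n=(\lambda^nS\Gamma S^{-1})_{\ge0}$, the flows $\partial_n$ are commuting derivations of $\mathcal A$, and

$$
N_n:=S^{-1}L_nS-S^{-1}\partial_nS-\lambda^n\Gamma\tag{2.4}
$$

is a power series in $\lambda^{-1}$ without constant term, with coefficients in $\mathfrak g_0\otimes\mathcal A$.

Since $\Gamma$ is central in $\mathfrak g_0$, the system

$$
\partial_nH=N_nH,\qquad H=I+H_1\lambda^{-1}+H_2\lambda^{-2}+\cdots,\tag{2.5}
$$

is compatible, with $H$ block diagonal. By (2.4), $\partial_n(SH)=-(\lambda^nS\Gamma S^{-1})_{<0}\,SH$. Comparing with (2.1), we obtain

$$
J=\Psi|_{\lambda=0},\qquad K=S_1+H_1,\qquad H_1=\mathrm{Diag}(K_{11},K_{22}).
$$

Thus $\Psi$ and $H$ describe the ASDYM wave function at finite $\lambda$ and at $\lambda=\infty$. The matrices $J$ and $K$ are the first terms of these two descriptions.

We also need the terms of lowest degree. The linear part of $\ln S$ is $-(\lambda-\partial_x)^{-1}u+(\lambda+\partial_x)^{-1}v$. Hence $N_n$ starts in degree two, and

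$$
\begin{aligned}
L_n^{(1)}&=\sum_{i=0}^{n-1}\lambda^{n-1-i}\big(\partial_x^iu+(-\partial_x)^iv\big),\\
N_1^{(2)}&=\tfrac12[u,(\lambda+\partial_x)^{-1}v]+\tfrac12[(\lambda-\partial_x)^{-1}u,v].
\end{aligned}\tag{2.6}
$$

The linear parts of $\partial_nu$ and $\partial_nv$ are $\partial_x^nu$ and $-(-\partial_x)^nv$. The flows preserve the difference between the degrees in $u$ and in $v$.

### 2.3 Zero-curvature representations and coverings

Let $\mathfrak k$ be any complex Lie algebra. A *zero-curvature representation* (ZCR) is a sequence $B_n\in\prod_{d\ge0}\mathfrak k\otimes\mathcal A^{(d)}$, $n\ge1$, such that

$$
\partial_mB_n-\partial_nB_m=[B_m,B_n].\tag{2.7}
$$

A series $\Theta$ of the same kind with $\Theta^{(0)}=0$ defines a gauge transformation

$$
B_n\mapsto e^{\Theta}B_ne^{-\Theta}+(\partial_ne^{\Theta})e^{-\Theta}.\tag{2.8}
$$

A *regular covering* is a system

$$
\partial_nw=B_n(w;u,v,u_x,v_x,\dots),\qquad n\ge1,\tag{2.9}
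$$

that is compatible by virtue of the AKNS hierarchy. Here $w$ ranges over a connected open subset $\mathcal W$ of a finite-dimensional complex vector space. Each $B_n$ depends on finitely many jets and is holomorphic near $\mathcal W\times\{0\}$.

Taylor expansion in the jets turns (2.9) into a ZCR. Its Lie algebra $\mathfrak k$ consists of the holomorphic vector fields on $\mathcal W$, with the negative of the usual bracket. The transformation (2.8) is then a formal change of the variable $w$.

A covering is *irreducible* if it has no nonconstant local first integral depending on $w$ and finitely many jets. If $w$ and the AKNS jets together form the jet coordinates of another evolutionary hierarchy, the covering is a Miura transformation. It is then irreducible, because $\partial_x$ annihilates only constants on a jet space.

## 3 Completeness of the anti-self-dual Yang-Mills reduction

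### 3.1 Zero-curvature representations

Let $\mathfrak a$ be the abelian Lie algebra with basis $e_1,e_2,\dots$. Form the direct sum of Lie algebras

$$
\mathfrak f=\mathfrak g[\lambda]\ \oplus\ \lambda^{-1}\mathfrak g_0[\lambda^{-1}]\ \oplus\ \mathfrak a,\qquad\text{and put}\quad \Omega_n=(L_n,N_n,e_n).\tag{3.1}
$$

The three summands correspond to $\Psi$, $H$ and the times. We call a homomorphism $\phi:\mathfrak f\to\mathfrak k$ *admissible* if it annihilates $\lambda^{-j}\mathfrak g_0$ for all large $j$. Then $\phi(\Omega_n)$ is a differential polynomial, and these polynomials form a ZCR.

**Theorem 1.** *Let $m_1,m_2\ge1$, and let $B$ be a ZCR of the matrix AKNS hierarchy with values in any complex Lie algebra $\mathfrak k$. There is exactly one pair $(\Theta,\phi)$, with $\phi$ admissible, such that (2.8) transforms $B$ into*

$$
\widetilde B_n=\phi(\Omega_n),\qquad n\ge1.\tag{3.2}
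$$

*Proof.* See Appendix A. ∎

### 3.2 Coverings and Miura transformations

**Theorem 2.** *Let (2.9) be a regular covering and let $w_0\in\mathcal W$.*

*(i) Near $w_0$ and the zero jet there is a holomorphic change of variable $\widetilde w=G(w;u,v,\dots)$, involving finitely many jets and satisfying $G(w;0)=w$, that transforms (2.9) into*

$$
\partial_n\widetilde w=\phi(\Omega_n)(\widetilde w).
$$

*Here $\phi$ is the admissible homomorphism given by Theorem 1.*

*(ii) If the covering is irreducible, then $\phi$ annihilates $f\mathfrak g[\lambda]$ for some nonzero polynomial $f(\lambda)$. Normalize $\Psi$ and $H$ to be $I$ at $\mathbf t=0$. For some $r$, the local solutions are*

$$
\widetilde w(\mathbf t)=\big(\Psi\bmod f,\ \ H\bmod\lambda^{-r-1},\ \ \mathbf t\big)\cdot\widetilde w(0).\tag{3.3}
$$

*The dot denotes the local group action that integrates $\phi$, and finitely many times are varied at once.*

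*Proof.* Part (i) follows from Theorem 1 and the convergence statement in Lemma 3 of Appendix B.

For (ii), choose a point $w_1$ where the vector fields in $\phi(\mathfrak f)$ have maximal rank. If this rank were smaller than $\dim\mathcal W$, the Frobenius theorem would give a nonconstant invariant function of $\widetilde w$. This would be a first integral. Hence the fields span the tangent space at $w_1$.

The elements of $\mathfrak g[\lambda]$ whose fields vanish at $w_1$ form a subalgebra of finite codimension. By Lemma 4, it contains an ideal $f\mathfrak g[\lambda]$ with $f\neq0$. The fields of this ideal vanish at $w_1$ together with all their iterated brackets with $\phi(\mathfrak f)$. Their Taylor series at $w_1$ are therefore zero, and they vanish on $\mathcal W$.

The first two summands of $\mathfrak f$ now act through finite-dimensional quotients, so the action integrates locally. Equations (2.2) and (2.5) show that (3.3) solves the transformed system. ∎

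The element $\Psi\bmod f$ consists of finitely many $\lambda$-derivatives of $\Psi$ at the roots of $f$. Thus every nonlocal variable in an irreducible regular covering is a function of these derivatives, of $H_1,\dots,H_r$, of the times and of the jets. The transformations in [4] use the case $f=\lambda$, $r\le1$.

**Remark 1.** The proofs of Theorems 1 and 2 use only that $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_0\oplus\mathfrak g_-$ is a graded simple Lie algebra. For every such grading, $\mathfrak g_\pm$ are dual irreducible $\mathfrak g_0$-modules and $[\mathfrak g_+,\mathfrak g_-]=\mathfrak g_0$. Both theorems therefore hold for the Fordy-Kulish hierarchies of all irreducible Hermitian symmetric spaces [18].

**Remark 2.** The higher flows cannot be dropped. For the scalar system (2.3) alone, consider

$$
w_{1,x}=QR,\qquad w_{1,t_2}=w_{2,x}=QR_x-Q_xR,\qquad w_{3,x}=w_1,\qquad w_{3,t_2}=w_2,
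$$

with $w_{2,t_2}$ equal to the flux of the conserved density $QR_x-Q_xR$. This covering has $b_1X\ne0$ in the notation of Appendix A, whereas (3.2) has $b_1X=0$.

## 4 Reduction to the matrix DNLS hierarchies

### 4.1 Four families of hierarchies

Assume that $J_{11}$ is invertible, and put

$$
P=J_{21}J_{11}^{-1},\qquad D=J_{22}-J_{21}J_{11}^{-1}J_{12},\qquad Y=\begin{pmatrix}I&0\\P&I\end{pmatrix}.
$$

The matrix $Y^{-1}J$ is block upper triangular, with diagonal blocks $J_{11}$ and $D$. For $y\in\mathfrak g$, define the Riccati vector field

$$
\operatorname{Ric}(y)=y_{21}+y_{22}P-Py_{11}-Py_{12}P .
$$

The equation $\partial_nJ=-A_nJ$ gives

$$
\partial_nP=\operatorname{Ric}(-A_n),\qquad \partial_nJ_{11}=C_n'J_{11},\qquad \partial_nD=C_n''D,\tag{4.1}
$$

where $C_n'$ and $C_n''$ are the diagonal blocks of $-Y^{-1}A_nY$.

For $n=1$, the first equation is the Miura transformation $R=-P_x+PQP$. Hence $(P,Q)$ satisfies the matrix GI hierarchy [4], and $C_n',C_n''$ are differential polynomials in $(P,Q)$. In particular,

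$$
\begin{gathered}
P_{t_2}=P_{xx}-2PQ_xP-2PQPQP,\qquad Q_{t_2}=-Q_{xx}-2QP_xQ+2QPQPQ,\\
C_1'=-QP,\qquad C_2'=Q_xP-QP_x+QPQP,\\
C_1''=PQ,\qquad C_2''=P_xQ-PQ_x-PQPQ .
\end{gathered}\tag{4.2}
$$

**Theorem 3.** *Let $m_1,m_2\ge1$, $\epsilon_1,\epsilon_2\in\{0,1\}$ and $\gamma\in\mathbb C$, and put $s=\det J_{11}$. Then*

$$
(U,V)=\big(s^{\gamma}D^{-\epsilon_2}PJ_{11}^{\epsilon_1},\ \ s^{-\gamma}J_{11}^{-\epsilon_1}QD^{\epsilon_2}\big)\tag{4.3}
$$

*satisfies a hierarchy of commuting polynomial evolution equations. With $\epsilon=\epsilon_1+\epsilon_2$, $\theta=\operatorname{tr}(VU)$ and $\omega=(1-2\epsilon)\operatorname{tr}(VUVU)-\gamma\theta^2$, its first nonlinear member is*

$$
\begin{aligned}
U_{t_2}={}&U_{xx}+2\epsilon_1U_xVU+2\epsilon_2UVU_x+2(\epsilon-1)UV_xU-(\epsilon-1)(\epsilon-2)UVUVU\\
&+\gamma\big(2\theta U_x+2\operatorname{tr}(V_xU)U+2\theta UVU+\omega U\big),\\
V_{t_2}={}&-V_{xx}+2\epsilon_2V_xUV+2\epsilon_1VUV_x+2(\epsilon-1)VU_xV+(\epsilon-1)(\epsilon-2)VUVUV\\
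&+\gamma\big(2\theta V_x+2\operatorname{tr}(VU_x)V-2\theta VUV-\omega V\big).
\end{aligned}\tag{4.4}
$$

*Proof.* Put $g_1=s^\gamma J_{11}^{\epsilon_1}$ and $g_2=D^{\epsilon_2}$, so that $(U,V)=(g_2^{-1}Pg_1,\ g_1^{-1}Qg_2)$. By (4.1),

$$
\partial_ng_1=(\epsilon_1C_n'+\gamma\operatorname{tr}C_n')g_1,\qquad \partial_ng_2=\epsilon_2C_n''g_2 .
$$

For matrices $F$ of the shape of $U$ and of $V$ respectively, define

$$
\nabla F=F_x+\epsilon_2UVF+\epsilon_1FVU+\gamma\theta F,\qquad \nabla F=F_x-\epsilon_1VUF-\epsilon_2FUV-\gamma\theta F .
$$

The equations for $g_1,g_2$ with $n=1$ give

$$
g_2^{-1}(\partial_x^jP)g_1=\nabla^jU,\qquad g_1^{-1}(\partial_x^jQ)g_2=\nabla^jV .
$$

Let a hat denote the replacement of $\partial_x^jP,\partial_x^jQ$ by $\nabla^jU,\nabla^jV$ in a differential polynomial. The GI flows and $C_n',C_n''$ are covariant under constant block-diagonal conjugation. Therefore

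$$
\begin{aligned}
U_{t_n}&=\widehat{P_{t_n}}-\epsilon_2\widehat{C_n''}U+U\big(\epsilon_1\widehat{C_n'}+\gamma\operatorname{tr}\widehat{C_n'}\big),\\
V_{t_n}&=\widehat{Q_{t_n}}+\epsilon_2V\widehat{C_n''}-\big(\epsilon_1\widehat{C_n'}+\gamma\operatorname{tr}\widehat{C_n'}\big)V .
\end{aligned}
$$

These are polynomial evolution equations. They commute because the flows on $(P,Q,g_1,g_2)$ commute and the jets of $(U,V)$ are independent. Inserting (4.2) gives (4.4). ∎

The members with $\gamma=0$ are listed in Table 1. The equations in this table are known [13, 14], and the factor $s^\gamma$ is a scalar gauge factor of Kundu's type [15]. The vector generalized DNLS hierarchy of [4] is the case $m_1=1$, $\epsilon_1=\epsilon_2=0$.

**Table 1.** ASDYM realizations of the matrix DNLS hierarchies at $\gamma=0$.

| $(\epsilon_1,\epsilon_2)$ | Hierarchy | $(U,V)$ |
|---|---|---|
| $(0,0)$ | GI | $(J_{21}J_{11}^{-1},\ -K_{12})$ |
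| $(1,0)$ | CLL | $(J_{21},\ -J_{11}^{-1}K_{12})$ |
| $(0,1)$ | transposed CLL | $(D^{-1}J_{21}J_{11}^{-1},\ -K_{12}D)$ |
| $(1,1)$ | KN | $(D^{-1}J_{21},\ -J_{11}^{-1}K_{12}D)$ |

### 4.2 Gauge transformations of arbitrary order

The group $\mathrm{GL}(m_1)\times\mathrm{GL}(m_2)$ acts by $c\cdot(P,Q)=(c_2Pc_1^{-1},c_1Qc_2^{-1})$. Denote its Lie algebra by $\mathfrak l$.

A *covariant gauge transformation* of the GI hierarchy is a substitution $(U,V)=g^{-1}\cdot(P,Q)$, where $g=\mathrm{Diag}(g_1,g_2)$ solves a compatible system

$$
\partial_ng=C_ng,\qquad n\ge1 .\tag{4.5}
$$

Here the $C_n$ are $\mathfrak l$-valued differential polynomials in $(P,Q)$ of any order, and $C_n(c\cdot(P,Q))=c\,C_n(P,Q)\,c^{-1}$ for constant $c$. This covariance is exactly the condition that $g^{-1}\partial_ng$ depend only on the transformed jets.

The transformation is *homogeneous* if $C_n$ has weight $n$, where $P$ and $Q$ have weight $1/2$ and $\partial_x$ has weight $1$. Write $\ln\det H_{11}(\lambda)=\sum_{j\ge1}h_j\lambda^{-j}$, where $H_{11}(\lambda)$ is the first block of $H$.

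**Theorem 4.** *Up to a constant right factor, every covariant gauge transformation is given near the zero jet by*

$$
g=G\;\mathrm{Diag}\big(e^{\chi_1}J_{11}^{\epsilon_1},\ e^{\chi_2}D^{\epsilon_2}\big),\qquad
\chi_i=\gamma_i\ln s+\sum_{j=1}^r\gamma_{ij}h_j+\sum_n\beta_{in}t_n .\tag{4.6}
$$

*Here $\epsilon_i\in\{0,1\}$ and $\gamma_i,\gamma_{ij},\beta_{in}\in\mathbb C$. The factor $G$ is a covariant holomorphic function of finitely many jets, with $G(0)=I$.*

*If the transformation is homogeneous, then $G=I$ and $\gamma_{ij}=\beta_{in}=0$. It is then (4.3), with $\gamma=\gamma_1-\gamma_2$.*

*Proof.* The derivatives of $P$ are polynomials in $P$ and the AKNS jets. So the equations for $(P,g)$ form a regular covering of the AKNS hierarchy. Its Taylor coefficients lie in the Lie algebra $\mathfrak k$ of vector fields $\dot P=a(P)$, $\dot g=c(P)g$, with $a,c$ entire and $c$ valued in $\mathfrak l$. Apply Theorem 1 with this $\mathfrak k$.

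The equation for $P$ already has the form (3.2), with $y\in\mathfrak g[\lambda]$ acting by $\operatorname{Ric}(y(0))$. By uniqueness, $\Theta$ has no $P$-component and $\phi$ lifts this action. Thus $e^\Theta$ multiplies $g$ on the left by a function of the jets of $(P,Q)$. This function is holomorphic by Theorem 2(i).

The fields $\phi(\xi)$, $\xi\in\mathfrak g_+$, commute and project to the translations of $P$. A further left factor, depending on $P$ and equal to $I$ at $P=0$, removes their $g$-components. This factor is unique. Let $G^{-1}$ be the product of the two factors.

Let $\mathfrak f_0\subset\mathfrak f$ be the subalgebra of elements with zero component in $\lambda^0\mathfrak g_+$. Its fields have $a(0)=0$, so evaluating $c(0)$ defines a homomorphism $\psi:\mathfrak f_0\to\mathfrak l$. Translating from $0$ to $P$, we find that the system for $G^{-1}g$ has coefficients

$$
\widetilde C_n=\psi\big(\operatorname{pr}(Y^{-1}L_nY),\,N_n,\,e_n\big),\tag{4.7}
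$$

where $\operatorname{pr}$ deletes the component in $\lambda^0\mathfrak g_+$.

The group $\mathrm{GL}(m_1)\times\mathrm{GL}(m_2)$ acts on $\mathcal A$, $\mathfrak f$ and $\mathfrak k$. It preserves both the given covering and $\Omega$. By uniqueness, $G$ is covariant and $\psi$ is equivariant. This determines $\psi$ as follows.

- The centre of the group acts trivially on $\mathfrak l$ and by nontrivial characters on $\mathfrak g_\pm$. So $\psi$ annihilates $\mathfrak f_0\cap\mathfrak g_\pm[\lambda]$. It then annihilates $\lambda^j\mathfrak g_0=[\lambda^j\mathfrak g_+,\mathfrak g_-]$ for $j\ge1$.
- Let $m_i\ge2$. By Schur's lemma, $\psi(\lambda^{-j}y)=c_jy$ for $y\in\mathfrak{sl}(m_i)$ and $j\ge0$, with scalars $c_j$. The homomorphism property gives $c_0^2=c_0$, and we put $\epsilon_i=c_0$. For $j\ge1$ it gives $c_j^n=c_{nj}$, which is zero for large $n$. So $c_j=0$. If $m_i=1$, put $\epsilon_i=0$.
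- The invariant elements $\Gamma$, $\lambda^{-j}\Gamma$ and $e_n$ are mapped into the centre of $\mathfrak l$.

The $\Gamma$-component of an element of $\mathfrak g_0$ is a fixed multiple of the trace of its first block. Moreover,

$$
\operatorname{tr}C_n'=-\operatorname{tr}C_n''=\partial_n\ln s,\qquad \operatorname{tr}(N_n)_{11}=\partial_n\ln\det H_{11}.
$$

Hence (4.7) becomes $\widetilde C_n=\mathrm{Diag}(\epsilon_1C_n'+\partial_n\chi_1,\ \epsilon_2C_n''+\partial_n\chi_2)$. This proves (4.6).

In the homogeneous case, give $R$, $\lambda$ and $\partial_n$ the weights $3/2$, $1$ and $n$. The corresponding scaling preserves the covering. It acts on $\Omega$ by an automorphism of $\mathfrak f$ that preserves $\lambda^0\mathfrak g_+$. By uniqueness, $G$ has weight zero, so $G=I$. Finally, $\partial_xh_j$ is nonzero by (2.6) and has weight $j+1$, while constants have weight zero. Therefore $\gamma_{ij}=\beta_{in}=0$. ∎

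For $m_1,m_2\ge2$, the terms $U_xVU$, $UVU_x$ and $\theta U_x$ in (4.4) are linearly independent. There are thus exactly four one-parameter families. If $m_i=1$, then $\epsilon_i$ can be absorbed into $\gamma$, which leaves two vector families and one scalar family. The further square-matrix transformations of [14] are covariant only under the diagonal subgroup. They fall outside Theorem 4, but Theorem 2 applies to them.

## 5 Concluding remarks

We have proved that the ASDYM reduction of [4] accounts for all regular coverings of the matrix AKNS hierarchy. In an irreducible covering, the nonlocal variables come from three sources:

- the wave function $\Psi$ and its $\lambda$-derivatives at finitely many points, of which $J$ is the simplest instance;
- the coefficients $H_j$ at infinity, of which the first is the diagonal part of $K$;
- the times.

For DNLS hierarchies this gives a complete list. Homogeneous covariant gauge transformations of the matrix GI hierarchy yield precisely the four families (4.3), and $J$ and $K$ suffice to express them.

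Some questions remain. We have not treated coverings that are singular at the zero solution, or transformations that change the independent variables. For the single system (2.3), Remark 2 shows that the governing Lie algebra must be enlarged, and we have not determined it. It would also be of interest to find an analogue of Theorem 1 for the lattice reductions of [5].

## Appendix A. Proof of Theorem 1

We use the symbolic representation of differential polynomials (see [19]). Obstructions are read off on resonant sets, in the spirit of Zakharov and Schulman [20].

A term has *bidegree* $(p,q)$ if it has degree $p$ in the jets of $u$ and degree $q$ in those of $v$. To form its symbol, substitute

$$
u=\sum_{i=1}^p\xi_ie^{k_ix},\qquad v=\sum_{j=1}^q\eta_je^{-l_jx},\qquad \xi_i\in\mathfrak g_+,\quad \eta_j\in\mathfrak g_-,
$$

keep the part linear in each $\xi_i$ and $\eta_j$, and drop the exponential. Symbols are exactly the $\mathfrak k$-valued polynomials in $k_i,l_j$ that are multilinear in $\xi_i,\eta_j$ and symmetric in the pairs $(k_i,\xi_i)$ and in the pairs $(l_j,\eta_j)$.

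By the degree-zero part of (2.7), the elements $B_n^{(0)}$ commute. Put

$$
b_n=\operatorname{ad}B_n^{(0)},\qquad \delta_n=\sum_ik_i^n-\sum_jl_j^n-b_n .
$$

A gauge transformation with $\Theta$ of degree $d$ leaves lower degrees unchanged and adds $\delta_n\Theta$ to $B_n^{(d)}$.

Let $\partial_n^{[j]}$ be the part of $\partial_n$ that raises the degree by $j$. It is zero for odd $j$, and $\partial_1^{[j]}=0$ for $j>0$. In degree $d\ge1$, equation (2.7) reads

$$
\delta_mB_n^{(d)}-\delta_nB_m^{(d)}=\sum_{0<i<d}\Big([B_m^{(i)},B_n^{(d-i)}]-\partial_m^{[d-i]}B_n^{(i)}+\partial_n^{[d-i]}B_m^{(i)}\Big).\tag{A.1}
$$

We write $\Sigma$ for the right-hand side when $(m,n)=(1,2)$.

**Lemma 1.** *Let $p\ge2$, and let $W\subset\mathfrak k$ be a subspace stable under $b_1,b_2$. Every polynomial in the $k_i,l_j$ with coefficients in $W$ has a unique expansion*

$$
\sum_{i,j\ge0}\delta_1^i\delta_2^j\big(w_{ij}+(k_2-k_1)w_{ij}'\big),
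$$

*where $w_{ij},w_{ij}'$ have coefficients in $W$ and are independent of $k_1,k_2$. In particular, if $\Sigma$ has coefficients in $W$, then $\Sigma=\delta_1F+\delta_2F'$ for polynomials $F,F'$ with coefficients in $W$. The same holds for $q\ge2$, with $l_1,l_2$ in place of $k_1,k_2$.*

*Proof.* The ring $\mathbb C[k_1,k_2]$ is free over $\mathbb C[k_1+k_2,\,k_1^2+k_2^2]$, with basis $1,\ k_2-k_1$. The operators $\delta_1,\delta_2$ differ from these two generators by commuting operators that do not involve $k_1,k_2$. Passing to their powers is therefore a unitriangular change.

By (A.1), the expansion of $\Sigma$ over $\mathfrak k$ has $w_{00}=w_{00}'=0$. By uniqueness it coincides with the expansion over $W$. ∎

**Lemma 2.** *The operator $\delta_1$ is injective in positive degree. If $\max(p,q)\ge2$ and symbols $F_n$ satisfy $\delta_mF_n=\delta_nF_m$, then $F_n=\delta_n\Theta$ for a symbol $\Theta$.*

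*Proof.* Injectivity holds because $\delta_1$ is, up to sign, monic in one variable. By Lemma 1, the relation $\delta_1F_2=\delta_2F_1$ forces $F_1=\delta_1\Theta$. Then $\delta_1(F_n-\delta_n\Theta)=0$, so $F_n=\delta_n\Theta$. Injectivity also shows that $\Theta$ is multilinear and symmetric. ∎

Every bidegree of total degree at least three satisfies the hypothesis of Lemma 2. Hence a ZCR is determined up to gauge by its terms of degree at most two. The next five steps extract $\phi$ from those terms. We put $\Delta_n(k,\lambda)=(k^n-\lambda^n)/(k-\lambda)$.

**Step 1: degree one.** Division by $\delta_1$ gives a gauge in which $B_1^{(1)}=\rho(u)+\rho(v)$, for linear maps $\rho:\mathfrak g_\pm\to\mathfrak k$. Extend them by $\rho(\lambda^jy)=(\pm b_1)^j\rho(y)$ for $y\in\mathfrak g_\pm$.

Substitute $k=b_1$, respectively $l=-b_1$, in $\delta_1B_n^{(1)}=\delta_nB_1^{(1)}$. This gives

$$
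b_n\rho(y)=\pm\rho(\lambda^ny),\qquad y\in\mathfrak g_\pm[\lambda].\tag{A.2}
$$

Dividing the same equation by $\delta_1$ then gives $B_n^{(1)}=\rho(L_n^{(1)})$. Its symbols are $\rho(\Delta_n(k,\lambda)\xi)$ and $\rho(\Delta_n(l,\lambda)\eta)$.

**Step 2: bidegrees $(2,0)$ and $(0,2)$.** Define a linear map $\kappa$ on $\mathbb C[\lambda,\mu]$ by $\kappa(\lambda^i\mu^j)=[\rho(\lambda^i\xi),\rho(\lambda^j\xi')]$. In bidegree $(2,0)$,

$$
\Sigma=(k'-k)\kappa(1)+\kappa(\mu-\lambda).
$$

Lemma 1 gives $\kappa(1)=\kappa(\mu-\lambda)=0$. By (A.2), the kernel of $\kappa$ is stable under multiplication by $\lambda+\mu$ and by $\lambda^2+\mu^2$. Hence $\kappa=0$. Bidegree $(0,2)$ is identical, so

$$
[\rho(y),\rho(y')]=0\qquad\text{when } y,y' \text{ both lie in }\mathfrak g_+[\lambda]\text{ or both in }\mathfrak g_-[\lambda].\tag{A.3}
$$

The right-hand side of (A.1) now vanishes in these bidegrees. By Lemma 2 we can gauge $B^{(2,0)}$ and $B^{(0,2)}$ to zero.

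**Step 3: bidegree $(1,1)$.** Division by $\delta_1$ gives a gauge in which the symbol of $B_1^{(1,1)}$ is a polynomial $X(\xi\otimes\eta;l)$ independent of $k$.

Now let $\kappa(\lambda^i\mu^j)=[\rho(\lambda^i\xi),\rho(\lambda^j\eta)]$ and $\nu=\lambda-\mu$. By (A.2), $b_n\kappa(F)=\kappa((\lambda^n-\mu^n)F)$. Equation (A.1) becomes

$$
\delta_1B_n^{(1,1)}-\delta_nX=\kappa\big(\Delta_n(l,\mu)-\Delta_n(k,\lambda)\big).\tag{A.4}
$$

Substituting $k=l+b_1$, we obtain

$$
\big((l+b_1)^n-l^n-b_n\big)X=\kappa\big(\Delta_n(l+\nu,\mu+\nu)-\Delta_n(l,\mu)\big).\tag{A.5}
$$

The argument of $\kappa$ is homogeneous of degree $n-1$ and divisible by $\nu$. Its term linear in $\nu$ is $n\nu\Delta_{n-1}(l,\mu)$. So the right-hand side has degree at most $n-2$ in $l$. If $b_1X\ne0$, the left-hand side has degree at least $n-1$ for large $n$. Hence $b_1X=0$, and the left-hand side equals $-b_nX$.

Fix $j\ge0$ and take $n>j+2+\deg X$. The coefficient of $l^{n-2-j}$ in (A.5) shows that $n\kappa(\nu\mu^j)$ is a linear combination of the elements $b_1^{j-i}\kappa(\nu\mu^i)$ with $i<j$. By induction, $\kappa(\nu\mu^j)=0$ for all $j$. Thus $\kappa$ vanishes on all multiples of $\nu$.

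Returning to (A.5), and to (A.4) with $n=2$, we conclude that

$$
\begin{gathered}
b_nX=0,\qquad b_n\kappa=0,\qquad [\rho(\lambda^i\xi),\rho(\lambda^j\eta)]=[\rho(\lambda^{i+j}\xi),\rho(\eta)],\\
B_2^{(1,1)}=(k+l)X-[\rho(\xi),\rho(\eta)].
\end{gathered}\tag{A.6}
$$

**Step 4: bidegrees $(2,1)$ and $(1,2)$.** Put

$$
\mathcal J=[[\rho(\xi),\rho(\eta)],\rho(\xi')]-\rho([[\xi,\eta],\xi']).
$$

By (A.3), this is symmetric in $\xi,\xi'$. Using (2.3) and (A.6), we find in bidegree $(2,1)$

$$
\begin{aligned}
\Sigma=2\mathcal J&+(k'+b_1-k-l)\,[X(\xi\otimes\eta;l),\rho(\xi')]\\
&+(k+b_1-k'-l)\,[X(\xi'\otimes\eta;l),\rho(\xi)].
\end{aligned}
$$

By (A.2) and (A.6), all coefficients lie in $W=\ker(b_2-b_1^2)$. On $W$, the substitution $k=l$, $k'=b_1$ annihilates $\delta_1$ and $\delta_2$. Lemma 1 therefore gives

$$
\mathcal J+(b_1-l)\,[X(\xi\otimes\eta;l),\rho(\xi')]=0 .
$$

If the bracket were a nonzero polynomial in $l$, its top coefficient could not cancel. Hence the bracket vanishes, and so does $\mathcal J$.

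In bidegree $(1,2)$, take $W=\ker(b_2+b_1^2)$ and substitute $l=k$, $l'=-b_1$. The same computation gives

$$
[[\rho(\xi),\rho(\eta)],\rho(\eta')]-\rho([[\xi,\eta],\eta'])-(b_1+k)\,[X(\xi\otimes\eta;k),\rho(\eta')]=0,
$$

and we draw the same two conclusions.

Applying powers of $b_1$, we see that the coefficients of $X$ commute with $\rho(\mathfrak g_\pm[\lambda])$. Powers of $\lambda$ can also be inserted in the triple relation. Indeed, (A.3) and (A.6) give

$$
\begin{aligned}
[[\rho(\lambda^i\xi),\rho(\lambda^j\eta)],\rho(\lambda^n\xi')]
&=b_1^n\,[[\rho(\xi'),\rho(\eta)],\rho(\lambda^{i+j}\xi)]\\
&=\rho\big(\lambda^{i+j+n}[[\xi,\eta],\xi']\big),
\end{aligned}\tag{A.7}
$$

and likewise with $\eta'$ in place of $\xi'$. Relations (A.3) and (A.7) are those of the Tits-Kantor-Koecher construction for a Jordan pair.

Let $\mathfrak e\subset\mathfrak g[\lambda]\oplus\mathfrak k$ be generated by the elements $(y,\rho(y))$, $y\in\mathfrak g_\pm[\lambda]$. By (A.3) and (A.7), it is perfect and is spanned by the generators and their pairwise brackets. The projection $\mathfrak e\to\mathfrak g[\lambda]$ is onto. By the grading, its kernel lies in the span of the brackets, and it is central by (A.7).

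For a simple Lie algebra $\mathfrak g$ and a commutative $\mathbb C$-algebra $A$, the universal central extension of $\mathfrak g\otimes A$ has kernel $\Omega_A^1/dA$ [21]. This space is zero for $A=\mathbb C[\lambda]$. So the projection is an isomorphism, and $\rho$ extends to a homomorphism $\mathfrak g[\lambda]\to\mathfrak k$.

Put $\beta_n=B_n^{(0)}-\rho(\lambda^n\Gamma)$. By (A.2), these elements commute with the image of $\rho$. They therefore commute with one another and with the coefficients of $X$.

**Step 5: bidegree $(2,2)$.** The sequence $F_n=\rho(L_n)+\beta_n$ is a ZCR. The difference $Z_n=B_n-F_n$ starts in degree two and satisfies

$$
\partial_mZ_n-\partial_nZ_m=[F_m,Z_n]-[F_n,Z_m]+[Z_m,Z_n].
$$

In degree two this gives $Z_n^{(2)}=\Delta_n(k,l)X$, whose coefficients commute with those of $F$. In degree three it gives $\delta_mZ_n^{(3)}=\delta_nZ_m^{(3)}$. By Lemma 2 we may assume $Z^{(3)}=0$. In bidegree $(2,2)$ we are left with

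$$
\delta_1Z_2^{(2,2)}-\delta_2Z_1^{(2,2)}=[Z_1^{(2)},Z_2^{(2)}]+\partial_2^{[2]}Z_1^{(2)} .
$$

The right-hand side has coefficients in $W=\ker b_1\cap\ker b_2$. By Lemma 1, it vanishes at $k=l$, $k'=l'$.

Write $a=\xi\otimes\eta$, $a'=\xi'\otimes\eta'$, $h=[\xi,\eta]$ and $h'=[\xi',\eta']$. Let $h\cdot a'$ denote the action of $\mathfrak g_0$ on $\mathfrak g_+\otimes\mathfrak g_-$. The symbol of the commutator is

$$
(k'+l'-k-l)\,[X(a;l),X(a';l')]+(k'+l-k-l')\,[X(\xi\otimes\eta';l'),X(\xi'\otimes\eta;l)].
$$

By (2.3), the symbol of the second term at $k=l$, $k'=l'$ is

$$
-2X(h\cdot a';l')-2X(h'\cdot a;l).
$$

Consequently,

$$
(l'-l)\,[X(a;l),X(a';l')]=X(h\cdot a';l')+X(h'\cdot a;l).\tag{A.8}
$$

By bilinearity, this holds for all tensors $a,a'$, with $h,h'$ their images under the bracket map $\mathfrak g_+\otimes\mathfrak g_-\to\mathfrak g_0$.

Let $\mathcal K$ be the kernel of the bracket map. Taking $a'\in\mathcal K$ and $l=l'$ in (A.8) shows that $X$ vanishes on $\mathfrak g_0\cdot\mathcal K$. The $\mathfrak g_0$-module $\mathfrak g_+\otimes\mathfrak g_-$ is completely reducible. By Schur's lemma its invariants form a line, which the bracket maps onto $\mathbb C\Gamma$. Hence $\mathcal K$ has no trivial summand, and $\mathfrak g_0\cdot\mathcal K=\mathcal K$.

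Thus $X(a;l)$ depends only on $h$. We may write

$$
X(a;l)=\sum_{j\ge0}l^j\,\sigma(\lambda^{-j-1}h),
$$

where $\sigma$ is a linear map and the sum is finite. Divide (A.8) by $l'-l$ and compare coefficients. This gives

$$
[\sigma(\lambda^{-i}h),\sigma(\lambda^{-j}h')]=\sigma(\lambda^{-i-j}[h,h']),\qquad i,j\ge1 .
$$

Hence $\rho$, $\sigma$ and $e_n\mapsto\beta_n$ define an admissible homomorphism $\phi$.

**Step 6: existence and uniqueness.** The ZCRs $B$ and $\widetilde B=\phi(\Omega)$ agree in degrees zero and one. By (2.6), the symbol of $\widetilde B_1^{(2)}$ is $\frac12(X(a;k)+X(a;l))$. Since $b_1X=0$, the gauge transformation with

$$
\Theta=\frac{X(a;k)-X(a;l)}{2(k-l)}
$$

makes $B_1^{(2)}=\widetilde B_1^{(2)}$.

Suppose the two ZCRs agree below degree $d$. By (A.1), their difference $F_n$ in degree $d$ satisfies $\delta_mF_n=\delta_nF_m$. For $d=2$ we have $F_1=0$, so $F=0$. For $d\ge3$, Lemma 2 removes $F$ by a gauge transformation of degree $d$. The infinite product of these transformations converges degree by degree. This proves existence.

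For uniqueness, let $e^\Theta$ transform $\phi(\Omega)$ into $\phi'(\Omega)$. The terms of degree zero agree, so both have the same operators $b_n$. In degree one, the symbols of both $x$-components are independent of $k$ and $l$, and they differ by $\delta_1\Theta^{(1)}$. Hence $\Theta^{(1)}=0$, and $\rho=\rho'$ on $\mathfrak g_\pm$. By (A.2), $\rho=\rho'$ everywhere, and then $\beta_n=\beta_n'$.

In bidegree $(1,1)$, the $x$-components differ by $\delta_1\Theta^{(1,1)}$. Substituting $k=l+b_1$ gives $X=X'$, so $\sigma=\sigma'$. Finally, the lowest nonzero term of $\Theta$ would be annihilated by $\delta_1$. Hence $\Theta=0$. ∎

## Appendix B. Two lemmas for Theorem 2

**Lemma 3.** *For a regular covering, the formal change of variable given by Theorem 1 involves finitely many jets and converges near $w_0$ and the zero jet.*

*Proof.* The change has the form $G=w+\sum_{d\ge1}G^{(d)}$. Each $G^{(d)}$ is polynomial in the jets and holomorphic in $w$, and

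$$
\partial_xG+G_wB_1(w)=\widetilde B_1(G),\tag{B.1}
$$

where $\partial_x$ acts on the jets only. Let $r\ge1$ bound the differential orders of $B_1$ and $\widetilde B_1$.

In degree $d$, equation (B.1) expresses $\partial_xG^{(d)}$ through $G^{(d)}$, its $w$-derivatives, lower terms of $G$, and the coefficients of $B_1,\widetilde B_1$. Since $\partial_x$ raises the order by one, induction shows that every $G^{(d)}$ has order at most $r-1$.

Fix a small $x_1>0$. Given an $(r-1)$-jet $\mathbf z$, let $(u,v)(x)$ be the Hermite interpolation polynomial with zero $(r-1)$-jet at $x=0$ and with jet $\mathbf z$ at $x=x_1$. It depends linearly on $\mathbf z$. Let $F_{\mathbf z}$ and $\widetilde F_{\mathbf z}$ be the solution maps from $0$ to $x_1$ of $w_x=B_1$ and $\widetilde w_x=\widetilde B_1$ along this path. For small $\mathbf z$ they are holomorphic in $(w,\mathbf z)$ near $(w_0,0)$, and $F_{\mathbf z}$ has a holomorphic inverse near $w_0$.

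By (B.1), $G$ sends solutions of the first equation to solutions of the second, as formal series in $\mathbf z$. At $x=0$ it is the identity. Uniqueness, applied order by order in $\mathbf z$, gives

$$
G(F_{\mathbf z}(w);\mathbf z)=\widetilde F_{\mathbf z}(w).
$$

So $G$ is the Taylor series of the holomorphic map $\widetilde F_{\mathbf z}\circ F_{\mathbf z}^{-1}$. The identities for all flows hold for Taylor series, and therefore hold for this map. ∎

The next property of current algebras is known (cf. [10]). We include a short proof.

**Lemma 4.** *A subalgebra $\mathfrak s\subset\mathfrak g[\lambda]$ of finite codimension contains $f\mathfrak g[\lambda]$ for some nonzero polynomial $f$.*

*Proof.* For opposite root vectors $y_{\pm\alpha}$, put $I_\pm=\{a\in\mathbb C[\lambda]:ay_{\pm\alpha}\in\mathfrak s\}$. Both subspaces have finite codimension. Triple brackets give $I_+I_-I_+\subset I_+$. Thus $I_+$ is a module over the unital algebra $\mathcal R$ generated by $I_+I_-$, and $\mathcal R$ has finite codimension in $\mathbb C[\lambda]$.

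Some nonzero $c\in\mathcal R$ annihilates the finite-dimensional $\mathcal R$-module $\mathbb C[\lambda]/\mathcal R$. Then $c\,\mathbb C[\lambda]\subset\mathcal R$, so $I_+$ contains a nonzero ideal.

Choose $f_0\ne0$ such that $f_0\mathbb C[\lambda]y_\alpha\subset\mathfrak s$ for every root $\alpha$. Brackets of opposite root spaces supply the Cartan part, so $f=f_0^2$ has the required property. ∎
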